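\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sd}{\mathfrak S_d}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{1}{#1}{#2}_q}

\begin{document}

\title{Ramanujan complexes from linearized polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lubotzky, Samuels and Vishne
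that $\PGL_d(\F_{q^e})$ has an explicit Cayley complex which is
Ramanujan. The generators are subspace polynomials. Apart from general
theorems on automorphic representations, the main tool is division
with remainder.
\end{abstract}

\maketitle

\section{Introduction}

Ramanujan complexes, which generalize the graphs of \cite{LPS} and
\cite{Mo}, originate in \cite{CSZ}, \cite{Li} and \cite{LSV1}. Explicit
ones were found by Lubotzky, Samuels and Vishne \cite{LSV2}, using the
lattice of Cartwright and Steger \cite{CS}, and by Sarveniazi
\cite{Sa1}, \cite{Sa2}. Our aim is to give a short proof of the main
theorem of \cite{LSV2}.

Write $\qbin{d}{j}$ for the Gaussian binomial coefficient.

\begin{thm}[{\cite[Thm.~1.1]{LSV2}}]\label{main}
Suppose that $q$ is a prime power, $d\geq2$, $e\geq1$ and $q^e>2$. There
is an explicit set $S$ of $\qbin d1+\dots+\qbin d{d-1}$ generators of
$\PGL_d(\F_{q^e})$ whose Cayley complex is Ramanujan and is covered by
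the building $\B_d(F)$, where $F=\F_q((y))$.
\end{thm}

Here the Cayley graph joins $g$ to $sg$ for $s\in S$, and the cells of
the Cayley complex are the cliques of this graph.

The generators can be described at once. Let $\F_q[y]$ act on the
additive group of $\bar\F_q$ by
$$y\cdot x=x-x^{q^d}.$$
If $f\in\F_q[y]$ is prime to $y(1-y)$, we shall see that the elements
killed by $f$ form a free module $V_f$ of rank $d$ over
$L=\F_q[y]/(f)$, and that for every $\F_q$-subspace
$W\subseteq\F_{q^d}$ the polynomial
\begin{equation}\label{PW}
P_W(x)=x\prod_{0\neq w\in W}\Bigl(1-\frac xw\Bigr)
\end{equation}
is an automorphism of $V_f$. Once a basis of $V_f$ is fixed, $P_W$
defines an element $s_W\in\PGL_d(L)$. Let $G_f\subseteq\PGL_d(L)$ be the
group of elements whose determinant, taken in $L^\times/L^{\times d}$,
is a power of $y$.

\begin{thm}\label{general}
Let $f\in\F_q[y]$ be monic, non-constant, prime to $y(1-y)$ and
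different from $y-4$. Then the elements $s_W$, for
$0\neq W\neq\F_{q^d}$, are distinct and generate $G_f$. The resulting
Cayley complex is covered by $\B_d(F)$, and is Ramanujan.
\end{thm}

Theorem \ref{main} is the case where $f$ is a primitive polynomial of
degree $e$. Other choices of $f$ give the version for local rings,
\cite[Thm.~7.1]{LSV2}.

In \cite{LSV2} the algebra is split by means of its local invariants and
an auxiliary field extension, and the lattice is studied through
$d^2\times d^2$ matrices. The finite quotient is identified by strong
approximation and an analysis of the normal subgroups of $\PSL_d(L)$.
The Ramanujan property is imported from \cite{LSV1}, which uses strong
approximation again, as does \cite{Sa1}. We replace these steps by three
observations. The roots of $f$ split the algebra modulo $f$. Euclid's
algorithm gives an exact factorization of the ad\`elic group, which both
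produces the lattice and turns \emph{every} function on $\PGL_d(L)$ into
an automorphic form. The eigenvalue bound is therefore available before
the group generated by the $s_W$ is known, and it determines this group.

No result of \cite{CS}, \cite{LSV1} or \cite{LSV2} is used. We do quote
the three theorems on which the original proof rests: Lafforgue's
theorem, the description of the residual spectrum, and the
Jacquet--Langlands correspondence (an assumption in \cite{LSV2}, since
proved in \cite{BR}). We have no simplification of these to offer.

Several ingredients come from earlier work. Linearized polynomials and
the polynomials $P_W$ go back to Ore \cite{Ore}, and $V_f$ is a torsion
module of a Drinfeld module \cite{Dr}. The skew polynomial ring and its
factorizations were brought to the present problem by Sarveniazi, whose
construction is the closest to ours. The passage from class number one
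to a simply transitive action is the idea of \cite{LPS}; see \cite{DEP}
for an ad\`elic formulation in unitary groups. The use of a ramified
place to exclude the residual spectrum is due to
\cite[Thm.~1.3(a)]{LSV1}; see also \cite{Fi}.

Section \ref{sec:build} recalls the definitions. The generators are
studied in Section \ref{sec:ring}, and the lattice in Section
\ref{sec:gamma}. Section \ref{sec:quot} establishes the covering, and
Section \ref{sec:ram} completes the proof of Theorem \ref{general}.
Theorem \ref{main} is deduced in Section \ref{sec:index}. An example and
a glossary close the paper.

\section{Buildings}\label{sec:build}

Let $\OO=\F_q[[y]]$ and $K=\GL_d(\OO)$. The vertices of $\B=\B_d(F)$ are
the classes $[M]=\{y^iM\}_{i\in\mathbb Z}$ of $\OO$-lattices $M$ in the
space $F^d$ of row vectors, on which $\GL_d(F)$ acts from the right. For
$0<j<d$, the \emph{neighbors of color $j$} of $[M]$ are the classes
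$[M']$ with $yM\subset M'\subset M$ and $[M:M']=q^j$. This defines a
connected graph, and $\B$ is its clique complex.

The Hecke operator $A_j$ sums a function over the neighbors of color
$j$. The \emph{trivial} eigenfunctions are the multiples of
$[\OO^dg]\mapsto\zeta^{\nu(\det g)}$, where $\zeta^d=1$ and $\nu$ is the
valuation of $F$. Let $\Sd$ be the set of all
$(\lambda_1,\dots,\lambda_{d-1})$ of the form
$$\lambda_j=q^{j(d-j)/2}\sigma_j(z_1,\dots,z_d),\qquad
|z_i|=1,\quad z_1\cdots z_d=1,$$
where $\sigma_j$ is the elementary symmetric function. A finite quotient
of $\B$ is \emph{Ramanujan} if each non-trivial simultaneous
eigenfunction of $A_1,\dots,A_{d-1}$ on it has its tuple of eigenvalues
in $\Sd$.

\section{The ring of linearized polynomials}\label{sec:ring}

Let $\Lambda$ be the ring of polynomials $\sum a_ix^{q^i}$ with
$a_i\in\F_{q^d}$, under addition and composition. We write its elements
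as $\sum a_i\tau^i$, where $\tau(x)=x^q$ and $\tau a=a^q\tau$. The words
\emph{degree} and \emph{constant term} will refer to $\tau$. Highest
terms multiply, and so do lowest terms. Thus $\Lambda$ is a domain, and
the factors of a monomial are monomials.

For $P\neq0$, every $Q\in\Lambda$ is uniquely of the form $Q_1P+Q_2$
with $\deg Q_2<\deg P$. Hence every left ideal is principal. If the
constant term of $P$ is non-zero, then $P(x)$ is separable and has
$q^{\deg P}$ roots in $\bar\F_q$. A non-zero remainder has fewer roots,
so for such $P$,
\begin{equation}\label{roots}
\text{$Q$ vanishes on the roots of $P$}\iff Q\in\Lambda P.
\end{equation}

The elements $t=\tau^d$ and $y=1-t$ are central, and $\Lambda$ is free
of rank $d^2$ over $R=\F_q[t]=\F_q[y]$. For a prime $p$ of $R$, let
$R_p$ and $\Lambda_p$ be the $p$-adic completions. For $f\in R$, let
$V_f$ be the kernel of $f$ on $\bar\F_q$.

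\begin{prop}\label{split}
If $f\in R$ is prime to $t$, then $V_f$ is free of rank $d$ over $R/fR$,
and $\Lambda/f\Lambda\to\End_R(V_f)$ is an isomorphism. For every prime
$p\neq t$ we have $\Lambda_p\cong\Mat_d(R_p)$.
\end{prop}
\begin{proof}
For each divisor $g$ of $f$, the $g$-torsion of $V_f$ is $V_g$, which
has $|R/gR|^d$ elements. The structure theorem for finite $R$-modules
gives $V_f\cong(R/fR)^d$. The map to $\End_R(V_f)$ is injective by
\eqref{roots}, and both sides have $|R/fR|^{d^2}$ elements. Finally,
multiplication by $p$ is a $\Lambda$-linear surjection
$V_{p^{n+1}}\to V_{p^n}$. Lift a basis of $V_p$ step by step, and pass
to the limit.
\end{proof}

We fix these bases, and use the resulting basis in each
$V_f=\bigoplus V_{p^s}$, where $f=\prod p^s$. Another basis would only
conjugate the $s_W$. Note that $V_y=\F_{q^d}$. Thus
$\Lambda_y=\Mat_d(\OO)$, and the reduction of $P\in\Lambda$ modulo $y$ is
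the matrix of $P$ acting on $\F_{q^d}$, viewed as column vectors.

\begin{prop}\label{gens}
Let $W\subseteq\F_{q^d}$ be a subspace of dimension $j$. Then
$P_W\in1+\tau\Lambda$, and $y=P'P_W=P_WP'$ for some
$P'\in1+\tau\Lambda$. If $f$ is prime to $t$, the determinant of $P_W$
on $V_f$ is $y^j$.
\end{prop}
\begin{proof}
For a line $\ell=\F_qw$ we have $P_\ell(x)=x-w^{1-q}x^q$, that is,
$P_\ell=w(1-\tau)w^{-1}$. If $\ell\subseteq W$ and $W'=P_\ell(W)$, then
$P_W=P_{W'}\circ P_\ell$: both sides have degree $q^j$ in $x$, vanish on
$W$, and have derivative $1$ at $0$. By induction, $P_W$ is a product of
$j$ elements $w(1-\tau)w^{-1}$. Since $y$ vanishes on $W$, we have
$y=P'P_W$ by \eqref{roots}. The factors commute because $y$ is central
in a domain.

On $V_f$ we have $\tau^d=t$, while $1,\tau,\dots,\tau^{d-1}$ are
independent over $R/fR$ by Proposition \ref{split}. By Cayley--Hamilton,
the characteristic polynomial of $\tau$ is therefore $X^d-t$, and
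$\det(1-\tau)=1-t=y$.
\end{proof}

\section{A simply transitive action}\label{sec:gamma}

Let $k=\F_q(y)$, with ring of ad\`eles $\A$. Its places are the primes
of $R$ and $\infty$. The algebra $D=\Lambda\otimes_Rk$ is a finite
dimensional domain, hence a division algebra. By Proposition \ref{split}
it has center $k$ and splits at every prime $p\neq t$. At the other two
places, $\Lambda_t=\F_{q^d}[[\tau]]$ is a ring of twisted power series,
and $D_\infty=\F_{q^d}((\tau^{-1}))$ is a division algebra. Define an
open subgroup $U=\prod_vU_v$ of $D_\A^\times=(D\otimes_k\A)^\times$ by
$$U_\infty=D_\infty^\times,\qquad U_t=1+\tau\Lambda_t,\qquad
U_p=\Lambda_p^\times=\GL_d(R_p)\quad(p\neq t).$$

\begin{prop}\label{factor}
We have $D_\A^\times=UD^\times=D^\times U$ and $D^\times\cap U=1$. Also
$\A^\times=k^\times(\A^\times\cap U)$.
\end{prop}
\begin{proof}
Let $x\in D_\A^\times$, and let $x'$ be its part away from $\infty$.
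After clearing denominators, $x'$ lies in
$\hat\Lambda=\prod_p\Lambda_p$. The left ideal $\hat\Lambda x'$ contains
some non-zero $g\in R$, and $\hat\Lambda/g\hat\Lambda=\Lambda/g\Lambda$.
It is thus generated by a left ideal of $\Lambda$, so
$\hat\Lambda x'=\hat\Lambda P$ for some $P\in\Lambda$. This means that
$x'P^{-1}\in\hat\Lambda^\times$. Multiplying $P$ on the left by an
element of $\F_{q^d}^\times$, we make the constant term of $x'P^{-1}$ at
the place $t$ equal to $1$. Then $x\in UP$. Inversion gives the other
order, and the same argument in $R$ gives the last claim.

An element of $D^\times\cap U$ is a unit of $\Lambda$, hence of degree
$0$, and its constant term is $1$.
\end{proof}

Let $\tilde\Gamma$ be the group of elements of $D^\times$ which lie in
$U_v$ for all $v\neq y$. It contains $y$, and by Proposition \ref{gens}
it contains every $P_W$. Put $\Gamma=\tilde\Gamma/\langle y\rangle$.

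\begin{cor}\label{simply}
The map $\gamma\mapsto[\OO^d\gamma]$ is a bijection from $\Gamma$ to the
vertices of $\B$. The neighbors of color $j$ of $\gamma$ are the
elements $P_W\gamma$ with $\dim W=j$, each occurring once.
\end{cor}
\begin{proof}
Apply Proposition \ref{factor} to ad\`eles equal to $1$ away from $y$.
This gives $\GL_d(F)=K\tilde\Gamma$ and $K\cap\tilde\Gamma=1$. So
$\tilde\Gamma$ is simply transitive on lattices, and $\Gamma$ on their
classes. Since $P_W$ divides $y$, the lattice $\OO^dP_W$ lies between
$y\OO^d$ and $\OO^d$. Its image in $\F_q^d$ is the row space of a matrix
with kernel $W$, namely $W^\perp$. As $W$ varies, $W^\perp$ runs once
through the subspaces of codimension $j$. Now translate by $\gamma$.
\end{proof}

\begin{rem}
The group $\Gamma$ is the Cartwright--Steger lattice. In the notation of
\cite{LSV2}, with $\phi$ the inverse of Frobenius, our $\tau$, $y$ and
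$P_{\F_qu}$ are $z^{-1}$, $y/(1+y)$ and $b_u$.
\end{rem}

\section{Finite quotients}\label{sec:quot}

In this section and the next, $f$ is as in Theorem \ref{general} and
$L=R/fR$. Reducing the components at the primes dividing $f$ gives a
surjection
$$U\longrightarrow\PGL_d(L),\qquad u\mapsto\bar u.$$
The same rule defines a homomorphism $\Gamma\to\PGL_d(L)$, taking $P_W$
to $s_W$. As $\B$ is connected, its image $H$ is generated by the $s_W$.
We first check that the passage from $\Gamma$ to $H$ creates no loops,
double edges or new triangles.

\begin{lem}\label{short}
Let $P,P'\in1+\tau\Lambda$ satisfy $PP'=y^3$. If $P$ acts on $V_f$ as a
scalar of $L$, then $P\in k$.
\end{lem}
\begin{proof}
Since $y\in L^\times$, $P'$ is scalar on $V_f$ too. Write $P=a+fQ$ and
$P'=a'+fQ'$, where $Q,Q'\in\Lambda$ and $a,a'\in R$ have smaller degree
than $f$. Since $f$ is prime to $t$, the constant terms of $Q$ and $Q'$
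lie in $\F_q$. So we are done if $Q$ or $Q'$ is constant.

Otherwise $3d=2\deg f+\deg Q+\deg Q'$, where $\deg f$ is a positive
multiple of $d$. This forces $f=y-\alpha$ with $\alpha\in\F_q^\times$,
and $\deg Q,\deg Q'<d$. Expand $PP'=y^3$ in powers of $f$:
$$aa'+(aQ'+a'Q)f+QQ'f^2=\alpha^3+3\alpha^2f+(y+2\alpha)f^2.$$
By uniqueness of remainders, the three coefficients agree. Hence $Z=a'Q$
satisfies $Z(3\alpha^2-Z)=\alpha^3(1+2\alpha-\tau^d)$. Writing $Z=b+w$,
with $b\in\F_q$ and $0\neq w\in\tau\Lambda$, we obtain
$$b(3\alpha^2-b)=\alpha^3(1+2\alpha),\qquad
w(3\alpha^2-2b-w)=-\alpha^3\tau^d.$$
The factors of a monomial are monomials, so $3\alpha^2=2b$. Then
$9\alpha^4=4b^2=4\alpha^3(1+2\alpha)$. Thus $\alpha=4$, which was
excluded.
\end{proof}

\begin{prop}\label{cover}
The elements $s_W$, for $0\neq W\neq\F_{q^d}$, are distinct and
non-trivial, and $\Gamma\to H$ defines a covering of the Cayley complex
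of $H$ by $\B$.
\end{prop}
\begin{proof}
Let $\Sigma\subset\Gamma$ consist of $1=P_0$ and its neighbors $P_W$. It
is closed under inversion, since adjacency is symmetric. By Proposition
\ref{gens} and Lemma \ref{short}, a product of three elements of
$\Sigma$ which is trivial in $H$ is represented by a scalar. It then
fixes $[\OO^d]$, and so is trivial in $\Gamma$. Therefore $\Sigma$
injects into $H$, and two of its elements are adjacent iff their images
are. The same holds for every $\Sigma\gamma$. Both complexes are clique
complexes, so the map is an isomorphism on the closed star of each
vertex.
\end{proof}

\begin{rem}
The condition $f\neq y-4$ cannot be dropped. For $d=2$, the element
$(1-\tau)^3=1+3t-(3+t)\tau$ is scalar modulo $y-4$. In characteristic at
least $5$ this gives a triangle in the Cayley complex, while $\B$ is a
tree.
\end{rem}

\section{The Ramanujan property}\label{sec:ram}

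By Corollary \ref{simply}, the Hecke operators of the Cayley complex are
\begin{equation}\label{Aj}
(A_j\varphi)(g)=\sum_{\dim W=j}\varphi(s_Wg).
\end{equation}
We use this formula for functions $\varphi$ on the whole of $\PGL_d(L)$.

The space $D^\times\A^\times\backslash D_\A^\times$ is compact, and its
$L^2$-space is a Hilbert sum of irreducible representations
$\pi=\bigotimes\pi_v$, which we call \emph{automorphic}. We quote the
following results.

\begin{itemize}
\item[(JL)] (\cite[Thms.~2.5 and 3.2]{BR}) For each such $\pi$ there is
an irreducible
$\Pi\subset L^2(\GL_d(k)\A^\times\backslash\GL_d(\A))$ with
$\Pi_v\cong\pi_v$ wherever $D$ splits. Up to a fixed sign, the
characters of $\Pi_\infty$ and $\pi_\infty$ agree on regular elliptic
elements with the same characteristic polynomial.

\item[(MW)] (\cite{MW}) For each such $\Pi$ there are a factorization
$d=mn$ and a cuspidal representation $\rho$ of $\GL_m(\A)$, with central
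character of finite order, such that every $\Pi_v$ is a quotient of the
normalized induction
$$\rho_v|\det|^{(n-1)/2}\times\rho_v|\det|^{(n-3)/2}\times\dots\times
\rho_v|\det|^{(1-n)/2}.$$
If $n=1$ then $\Pi=\rho$, and if $m=1$ then $\Pi=\rho\circ\det$.

\item[(L)] (\cite[Thm.~VI.10]{La}) All the local components of such a
$\rho$ are tempered.

\item[(S)] (The Satake isomorphism, \cite{Ca}) Let
$\omega_j=\operatorname{diag}(y,\dots,y,1,\dots,1)$ have determinant
$y^j$. In an irreducible tempered representation of $\PGL_d(F)$ with a
non-zero $K$-fixed vector, the double cosets $K\omega_j^{-1}K$ act on
this vector by scalars which form a point of $\Sd$.
\end{itemize}

\begin{prop}\label{dichotomy}
Let $\pi$ be automorphic, with $\pi_\infty$ trivial. Then the components
$\pi_p$, $p\neq t$, are either all tempered or all one-dimensional.
\end{prop}
\begin{proof}
Take $\Pi,\rho,m,n$ as above. We must show that $n=1$ or $m=1$.

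In the Grothendieck group, $\Pi_\infty$ is an integral combination of
representations induced from essentially square-integrable ones, all
with the cuspidal support of $\Pi_\infty$. At most one term is not
induced from a proper parabolic subgroup \cite[\S\S7,~9]{Ze}. On the
regular elliptic elements, the characters of properly induced
representations vanish, while that of $\Pi_\infty$ is a non-zero
constant by (JL). So the exceptional term is present, and its character
is constant there. By the local Jacquet--Langlands correspondence
\cite{Ba}, it is the Steinberg representation. Hence the cuspidal
support of $\Pi_\infty$ contains the character $|\cdot|^{(d-1)/2}$.

By (MW), the cuspidal support of $\rho_\infty$ contains $|\cdot|^s$ for
some real $s\geq(d-n)/2$. But $\rho_\infty$ is tempered, so its cuspidal
support is a union of segments, each of length at most $m$ and centered
at a unitary representation \cite[\S9]{Ze}. Thus $s\leq(m-1)/2$. We
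conclude that $mn-n\leq m-1$, that is, $(m-1)(n-1)\leq0$.
\end{proof}

\begin{prop}\label{spectrum}
Let $\varphi\colon\PGL_d(L)\to\C$ satisfy $A_j\varphi=\lambda_j\varphi$
for $0<j<d$. Then either $\varphi$ is invariant under $\PSL_d(L)$, or
$(\lambda_1,\dots,\lambda_{d-1})\in\Sd$.
\end{prop}
\begin{proof}
By Proposition \ref{factor}, the formula
$$\Phi(\delta u)=\varphi(\bar u)\qquad(\delta\in D^\times,\ u\in U)$$
defines a function on $D^\times\A^\times\backslash D_\A^\times$. It is
right invariant under the kernel of $u\mapsto\bar u$, an open subgroup
containing $D_\infty^\times$ and $U_y=K$.

Let $\iota\colon\GL_d(F)\to D_\A^\times$ be the inclusion at the place
$y$. Corollary \ref{simply} says that $K\omega_jK$ is the disjoint union
of the cosets $KP_W$ with $\dim W=j$. So $K\omega_j^{-1}K$ acts by
$$(T_j\Phi)(x)=\sum_{\dim W=j}\Phi\bigl(x\,\iota(P_W)^{-1}\bigr).$$
Let $u\in U$ have component $1$ at $y$. Then $P_Wu\,\iota(P_W)^{-1}$
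lies in $U$ and reduces to $s_W\bar u$. Therefore
$(T_j\Phi)(u)=(A_j\varphi)(\bar u)=\lambda_j\Phi(u)$. Such elements $u$
represent all of $D^\times\backslash D_\A^\times/K$, so
$T_j\Phi=\lambda_j\Phi$.

Suppose that $\varphi$ is not invariant under $\PSL_d(L)$. This group is
the image of $\prod_{p\mid f}\SL_d(R_p)$, so for some $p\mid f$ and some
automorphic $\pi$, the projection $\Phi_\pi$ of $\Phi$ is not fixed by
$\SL_d(R_p)$. In particular $\Phi_\pi\neq0$, and $\pi_p$ is not
one-dimensional. Like $\Phi$, the vector $\Phi_\pi$ is fixed by
$D_\infty^\times$ and $K$, and has eigenvalues $\lambda_j$. Thus
$\pi_\infty$ is trivial, $\pi_y$ is tempered by Proposition
\ref{dichotomy}, and (S) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The characteristic function of $H$ is a simultaneous eigenfunction of
the operators \eqref{Aj}. By the inequality of means,
$$\lambda_1=1+q+\dots+q^{d-1}>d\,q^{(d-1)/2},$$
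so its eigenvalues are not in $\Sd$. By Proposition \ref{spectrum}, $H$
contains $\PSL_d(L)$, which is the kernel of
$\det\colon\PGL_d(L)\to L^\times/L^{\times d}$. Since
$\det s_W=y^{\dim W}$, we get $H=G_f$. Proposition \ref{cover} shows
that the generators are distinct and provides the covering.

Now let $\varphi$ be a simultaneous eigenfunction on $G_f$ whose
eigenvalues are not in $\Sd$. Extended by zero, it is an eigenfunction
on $\PGL_d(L)$. By Proposition \ref{spectrum} it factors through the
cyclic group $\langle y\rangle\subseteq L^\times/L^{\times d}$. There
$A_1$ is a non-zero multiple of the shift by $y$, so $\varphi$ is a
multiple of a character $y^i\mapsto\zeta^i$ with $\zeta^d=1$. Its lift
to $\B$ is multiplied by $\zeta^j$ along each edge of color $j$, and so
is a trivial eigenfunction.
\end{proof}

\section{Choosing the index over $\PSL_d(L)$}\label{sec:index}

\begin{proof}[Proof of Theorem \ref{main}]
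Let $\alpha$ generate $\F_{q^e}^\times$, and let $f$ be its minimal
polynomial over $\F_q$. Since $q^e>2$, we have $\alpha\neq0,1$. Also
$\alpha\neq4$, because $4=0$ for even $q$, and a generator is not a
square for odd $q$. So Theorem \ref{general} applies. Here
$L=\F_{q^e}$ and $y$ generates $L^\times$, whence
$G_f=\PGL_d(\F_{q^e})$. There is one generator $s_W$ for each non-zero
proper subspace of $\F_{q^d}$.
\end{proof}

\begin{cor}[{\cite[Thm.~7.1]{LSV2}}]
Let $q^e>4d^2+1$, let $r$ divide $n=(d,q^e-1)$, and let $s\geq1$, with
$s=1$ unless $d$ is prime to $q$. There is a prime $p$ of $R$ with
$R/pR\cong\F_{q^e}$ such that Theorem \ref{general} applies to $f=p^s$,
and $[G_f:\PSL_d(L)]=r$.
\end{cor}
\begin{proof}
Let $\beta$ generate $\F_{q^e}^\times$. The order of
$\alpha=\beta^{n/r}$ is at least $(q^e-1)/d>q^{e/2}>2$. So $\alpha$ lies
in no proper subfield, and $\alpha\neq\alpha^{-1}$. Inverting $\alpha$
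if necessary, we may assume $\alpha\neq4$. Let $p$ be its minimal
polynomial. By the assumption on $s$, reduction modulo $p$ identifies
$L^\times/L^{\times d}$ with $\F_{q^e}^\times/\F_{q^e}^{\times d}$, and
there $\alpha$ has order $r$.
\end{proof}

\section{An example}

Take $q=2$, $d=3$ and $e=2$, so that $f=y^2+y+1=t^2+t+1$ and $L=\F_4$.
Then
$$V_f=\{x\in\F_{512}: x^{64}+x^8+x=0\}$$
is a three-dimensional space over $\F_4$, with $y\cdot x=x+x^8$. The
seven lines and the seven planes of $\F_8$ give the maps
$$x\mapsto x+\frac{x^2}{w},\qquad
x\mapsto x+\frac{x^2}{w}+\frac{x^4}{w^3}\qquad(w\in\F_8^\times).$$
They generate $\PGL_3(\F_4)$, and define a two-dimensional Ramanujan
complex with $60480$ vertices of degree $14$.

For large $f$, matrices can also be written down without finding $V_f$,
by the formula of \cite[Prop.~8.2]{LSV2}. Choose
$c\in\F_{q^d}\otimes_{\F_q}L$ whose norm to $L$ is $t$. On this free
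$L$-module let $\F_{q^d}$ act by multiplication, and let $\tau$ act by
$a\otimes l\mapsto c\,(a^q\otimes l)$. This is a unital homomorphism of
$L$-algebras from $\Lambda/f\Lambda=\Mat_d(L)$ to $\Mat_d(L)$, so it
gives the same generators up to conjugation.

\section{Glossary}

\noindent
$\Lambda$ --- linearized polynomials over $\F_{q^d}$;
$\tau(x)=x^q$, $t=\tau^d$, $y=1-t$

\noindent
$R=\F_q[y]$, $k=\F_q(y)$, $\OO=\F_q[[y]]$, $F=\F_q((y))$, $K=\GL_d(\OO)$

\noindent
$L=R/fR$; $V_f\cong L^d$ --- the kernel of $f$ on $\bar\F_q$

\noindent
$P_W$ --- the polynomial \eqref{PW}; $s_W$ --- its image in $\PGL_d(L)$

\noindent
$D=\Lambda\otimes_Rk$; $U$ --- the complement to $D^\times$ in
$D_\A^\times$ (Section \ref{sec:gamma})

\noindent
$\Gamma$ --- the simply transitive lattice; $H=G_f$ --- its image in
$\PGL_d(L)$

\end{document}
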